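\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\nr}{\mathbf n_r}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The critical order for $r$-nuclearity]{The critical order for $r$-nuclearity of Fourier multipliers on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed $n$-dimensional manifold, the Bessel potential of order $-\alpha$ is shown to be $r$-nuclear from $L^{p_1}$ to $L^{p_2}$ exactly when $\alpha>n\mu$, where $\mu=\mu(r,p_1,p_2)\le 1/r$ is defined by a problem on finite sets. Unless $p_2<2<p_1$, the same condition suffices for every Fourier multiplier of that order. This removes the loss due to eigenfunction bounds in the criteria of Delgado and Ruzhansky. For $r<1$ the Hilbert space order $n/r$ is critical only if $p_1\le2\le p_2$. On $L^p$ with $p\ne2$, the critical order is $n+O(e^{-c/(1-r)})$ as $r\to1$. Criteria in terms of Schatten norms of the symbol are also obtained.
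\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed manifold of dimension $n$ with a smooth positive density $dx$, and $E$ is a classical positive elliptic pseudo-differential operator of order $\nu>0$ on $M$. We write $\lambda_\ell$ for its distinct eigenvalues and $H_\ell$ for its eigenspaces. Following Delgado and Ruzhansky \cite{DR}, a bounded operator $T$ on $L^2(M)$ is called \emph{invariant}, or a \emph{Fourier multiplier}, if it preserves each $H_\ell$. Its \emph{symbol} $\sigma(\ell)$ is the matrix of $T|_{H_\ell}$ in an orthonormal basis. We ask how fast the symbol must decay for $T$ to be $r$-nuclear between Lebesgue spaces.

Let $0<r\le1$. An operator between Banach spaces is \emph{$r$-nuclear} in the sense of Grothendieck \cite{Gr} if
\[
\nr(T):=\inf\Big\{\Big(\sum_l\|h_l\|^r\|g_l\|^r\Big)^{1/r}:\ T=\sum_l\langle\cdot,h_l\rangle g_l\Big\}<\infty .
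\]
These operators form a complete ideal on which $\nr^r$ is subadditive. On Hilbert spaces $\nr$ is the Schatten quasi-norm $\|\cdot\|_{S_r}$, see \cite{Ol}. An operator on $M$ is called $r$-nuclear from $L^{p_1}$ to $L^{p_2}$ if its restriction to $C^\infty(M)$ has such an extension. Put
\[
\delta=\Big(\frac1{p_1}-\frac12\Big)_++\Big(\frac12-\frac1{p_2}\Big)_+ .
\]

The symbol criterion \cite[Theorem 8.3]{DR} is proved by estimating eigenfunctions one at a time. It shows that $(I+E)^{-\alpha/\nu}:L^{p_1}\to L^{p_2}$ is $r$-nuclear for
\begin{equation}\label{old}
\alpha>\frac nr+(n-1)\delta,
\end{equation}
see \cite[Corollary 8.8]{DR}. For the Laplacian, Cardona, Delgado and Ruzhansky \cite{CDR} replaced the second term by a sum of Sogge's exponents. In the theory of operator ideals, K\"onig \cite{Ko} reduced the corresponding question for Sobolev embeddings, apart from the endpoint, to Pietsch's limit order \cite[14.4]{P1}. For $r=1$ the answer is known, see Tong \cite{To} and Triebel \cite{Tr2}. For the ideals with $r<1$ we refer to Pietsch \cite{P2} and to Hinrichs and Pietsch \cite{HP}.

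Let $\mu=\mu(r,p_1,p_2)$ be the limit order, normalised as in \eqref{mu} below. In Theorem \ref{main} we show that, for $\alpha>0$ and $1\le p_1,p_2<\infty$,
\begin{equation}\label{iff}
(I+E)^{-\alpha/\nu}:L^{p_1}(M)\to L^{p_2}(M)\text{ is $r$-nuclear}\iff\alpha>n\mu .
\end{equation}
If $p_1\le2$ or $p_2\ge2$, the same condition suffices for \emph{every} invariant operator with $\|\sigma(\ell)\|_{op}\le C(1+\lambda_\ell)^{-\alpha/\nu}$. No self-adjointness or regularity of the symbol is needed. Since $\mu\le1/r$, the second term in \eqref{old} can always be dropped. Elementary arguments give
\[
\mu=\frac1r-\Big(\frac1{p_2}-\frac1{p_1}\Big)_+
\]
when $2$ lies between $p_1$ and $p_2$, and also when $(1/p_2-1/p_1)_+\ge1/r-1$.

Our principal result, Theorem \ref{bounds}, shows that in all remaining cases the first term in \eqref{old} is also too large. For example, let $p_1=p_2=p\neq2$ and $r<1$, and put $\theta=1/r-1$, $w=\min\{1/p,1/p'\}$ and $\gamma=\theta+(\theta+w-\frac12)_+$. Then
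\begin{equation}\label{intro-a}
1+\Big(\theta+w-\frac12\Big)_+\le\mu\le1+(\theta+w)\frac{\gamma}{1+\gamma}<\frac1r,
\end{equation}
and, for $r$ close to $1$,
\begin{equation}\label{intro-b}
1\le\mu\le1+e^{-c(p)/\theta},\qquad c(p)>0 .
\end{equation}
Thus the critical order is $n+n\theta$ on $L^2$, but is exponentially close to $n$ on every other $L^p$. We do not determine $\mu$ exactly in this range; see Remark \ref{gap}. We know of no earlier statement of these upper bounds, although we have not been able to compare them with the full text of \cite{HP}.

Section \ref{S2} introduces $\mu$, and Section \ref{S3} proves the upper bounds in \eqref{intro-a} and \eqref{intro-b}. Section \ref{S4} passes to manifolds. Section \ref{S5} treats symbols measured in Schatten norms. We write $p'$ for the conjugate index, and always $\theta=1/r-1$.

\section{Nuclearity on finite sets}\label{S2}

In this section and the next, $1\le p_1,p_2\le\infty$. A finite set $X$ carries the normalised counting measure. For $|X|=N$ put
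\begin{equation}\label{mu}
a(N)=\nr\big(I:L^{p_1}(X)\to L^{p_2}(X)\big),\qquad
\mu(r,p_1,p_2)=\inf_{N\ge2}\frac{\log a(N)}{\log N}.
\end{equation}
Clearly $\mu$ is nondecreasing in $p_2$, and transposition gives $\mu(r,p_1,p_2)=\mu(r,p_2',p_1')$. The sequence
\[
b(N):=N^{1/p_2-1/p_1}a(N)=\nr(I:\ell^{p_1}_N\to\ell^{p_2}_N)
\]
is nondecreasing. It is also submultiplicative, as one sees by taking tensor products of representations. Comparing $N$ with the powers of a fixed integer which nearly attains the infimum, we get
\begin{equation}\label{fekete}
N^\mu\le a(N)\le C_\varepsilon N^{\mu+\varepsilon}\qquad(\varepsilon>0).
\end{equation}

We first record the elementary estimates, for which no novelty is claimed.

\begin{prop}\label{elem}
Let $s=(\frac1{p_2}-\frac1{p_1})_+$ and $\delta'=(\frac12-\frac1{p_1})_++(\frac1{p_2}-\frac12)_+$. Then
\[
\max\Big\{\frac1r-\delta',\ \min\Big\{1,\frac1r-s\Big\}\Big\}\le\mu\le\frac1r-s .
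\]
In particular $\mu=1/r-s$ if $p_1\le2\le p_2$, if $p_2\le2\le p_1$, or if $s\ge\theta$.
\end{prop}

\begin{proof}
Expansion in the characters of $\mathbb Z/N\mathbb Z$ gives $a(N)\le N^{1/r}$. Expansion in the unit vectors gives $b(N)\le N^{1/r}$. These two estimates prove the upper bound.

The norms of the identity maps $L^2(X)\to L^{p_1}(X)$ and $L^{p_2}(X)\to L^2(X)$ have product $N^{\delta'}$. Hence $N^{1/r}\le N^{\delta'}a(N)$.

For the last bound we may assume $p_2\le p_1$, by monotonicity. Let $\rho=\max\{r,1/(1+s)\}\le1$, and let $I=\sum_l\langle\cdot,h_l\rangle g_l$ on $\mathbb C^N$. Each diagonal entry gives $1\le\sum_l|h_l(x)g_l(x)|^\rho$. Summing over $x$ and using H\"older's inequality, we obtain
\[
N\le\sum_l\big(\|h_l\|_{\ell^{p_1'}}\|g_l\|_{\ell^{p_2}}\big)^\rho .
\]
Since $r\le\rho$, this gives $b(N)\ge N^{1/\rho}$, so that $\mu\ge1/\rho-s$.
\end{proof}

The next lemma shows that the identity is essentially the worst contraction of $L^2(X)$. It will allow us to treat arbitrary symbols.

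\begin{lem}\label{contr}
If $p_2\ge2$ or $p_1\le2$, then every operator $U$ on $L^2(X)$ satisfies
\[
\nr\big(U:L^{p_1}(X)\to L^{p_2}(X)\big)\le C\sqrt{\log 2N}\;a(N)\,\|U\|_{L^2\to L^2}.
\]
\end{lem}

\begin{proof}
By transposition we may assume $p_2\ge2$. Let $\|U\|_{L^2\to L^2}=1$, so that the row and column sums of $(|U_{xy}|^2)$ are at most $1$. Let $D$ be a diagonal matrix of independent random signs. For $2\le p<\infty$, the inequalities of Khintchine and Jensen give
\[
\Ex\|UDg\|_p^p\le\frac{(C\sqrt p)^p}N\sum_x\Big(\sum_y|U_{xy}|^2|g(y)|^2\Big)^{p/2}\le(C\sqrt p)^p\|g\|_p^p .
\]
Take $p=p_2$, or $p=2+\log N$ if $p_2=\infty$. Then $\Ex\|UDg\|_{p_2}\le C\sqrt{\log2N}\,\|g\|_{p_2}$.

If $I=\sum_l\langle\cdot,h_l\rangle g_l$, then $U=\sum_l\langle\cdot,Dh_l\rangle UDg_l$. The lemma follows by taking the expectation of $\sum_l\|h_l\|_{p_1'}^r\|UDg_l\|_{p_2}^r$.
\end{proof}

\section{Upper bounds for the critical exponent}\label{S3}

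We now consider the pairs outside the range $p_1\le2\le p_2$.

\begin{thm}\label{bounds}
Let $0<r<1$ and suppose that $w:=\min\{1/p_1,1/p_2'\}<1/2$.
\begin{itemize}
\item[(i)] With $\gamma=\theta+(\theta+w-\frac12)_+$, we have
\[
\mu(r,p_1,p_2)\le1+(\theta+w)\frac\gamma{1+\gamma}<\frac1r .
\]
\item[(ii)] Let $\kappa=\lceil(1+w)/(1-2w)\rceil$. There is $\theta_0(\kappa)>0$ such that
\[
\mu(r,p_1,p_2)\le1+2^{-1/(16\kappa^2\theta)}\qquad\text{for }\theta\le\theta_0(\kappa).
\]
\end{itemize}
\end{thm}

The strict inequality in (i) is equivalent to $w\gamma<\theta$, which holds because $\gamma\le2\theta$. By transposition we may assume from now on that $w=1/p_1$.

Both parts are proved with convolution operators on $\F_2^k$. The closest precedent known to us is Bourgain's use of the Cantor group in his study of the uniform approximation property of $L^p$ \cite{Bo}. We also borrow the following tools:
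\begin{itemize}
\item measures with small Fourier coefficients, in the spirit of \cite{AGHP};
\item Delsarte's spaces of bilinear forms of high rank \cite{De};
\item curves through random points, as used in the correction of polynomials \cite{GS};
\item compression of a sum of matrix products one factor at a time, as for tensor trains \cite{Os}.
\end{itemize}

Let $G$ be a finite vector space over $\F_2$, with dual $G^*$ and uniform probability measure $u_G$. We identify measures on $G$ with functions $h:G\to\mathbb R$. We write $F_*h$ for the image of $h$ under a map $F$, and put $\widehat h(z)=\sum_\xi h(\xi)(-1)^{z(\xi)}$ for $z\in G^*$. Define
\[
\|h\|^r=\inf\sum_i\big(|A_i|^{\theta+w}\|\widehat{h_i}\|_\infty\big)^r ,
\]
where the infimum is over finite decompositions $h=\sum_ih_i$ with $h_i$ supported in an affine subspace $A_i$.

\begin{lem}\label{alg}
The function $\|\cdot\|^r$ is subadditive, and the following hold.
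\begin{itemize}
\item[(a)] $\|\widehat h\|_\infty\le\|h\|\le\|h\|_{\ell^r}\le|\operatorname{supp}h|^\theta\|h\|_{\ell^1}$.
\item[(b)] $\|K^{-1}\sum_{i=1}^Kh_i\|\le K^\theta\max_i\|h_i\|$.
\item[(c)] $\|h*h'\|\le\|h\|\,\|h'\|$, and $\|F_*h\|\le\|h\|$ for every affine map $F$.
\item[(d)] $\mu\le1+\log\|u_G\|/\log|G|$ whenever $G\ne\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Subadditivity, (a) and (b) follow from the definition, since points are affine subspaces. For (c), note that $|A+A'|\le|A||A'|$, that $|F(A)|\le|A|$, and that $\|\widehat{F_*h}\|_\infty\le\|\widehat h\|_\infty$.

For (d), let $C_h$ be the integral operator on $X=G^*$ with kernel $\widehat h(x+y)$. Suppose that $h$ is supported in $\xi_0+\Gamma$, where $\Gamma$ is a subspace. Then
\[
\widehat h(x+y_0+y)=(-1)^{y(\xi_0)}\,\widehat h(x+y_0)\qquad(y\in\Gamma^\perp).
\]
So the kernel has rank at most one when its second variable is restricted to a coset of $\Gamma^\perp$. There are $|\Gamma|$ cosets, each of measure $1/|\Gamma|$. Hence
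\[
\nr(C_h:L^{p_1}\to L^{p_2})\le|\Gamma|^{1/r}|\Gamma|^{-1/p_1'}\|\widehat h\|_\infty=|\Gamma|^{\theta+w}\|\widehat h\|_\infty .
\]
It follows that $\nr(C_h)\le\|h\|$ for all $h$. Since $I=|G|\,C_{u_G}$, we get $a(|G|)\le|G|\,\|u_G\|$.
\end{proof}

Below $q=2^k$ is large. Every $\F_2$-linear functional on a finite $\F_q$-vector space has the form $\Tr\circ\,\zeta$, where $\zeta$ is $\F_q$-linear and $\Tr:\F_q\to\F_2$ is the trace.

\begin{lem}[cf.\ \cite{De}]\label{bil}
If $D\in\mathbb N$ and $|G|\le q^D$, there is an $\F_2$-bilinear map $B:\F_q\times\F_q\to G$ such that $z\circ B$ has rank at least $k-D$ for every $z\in G^*\setminus\{0\}$.
\end{lem}

\begin{proof}
Compose $(x,y)\mapsto(xy^{2^i})_{0\le i<D}$ with an $\F_2$-linear surjection $\F_q^D\to G$. Then $z\circ B(x,y)=\Tr(xP(y))$, where $P$ is a nonzero polynomial of degree less than $2^D$. The right kernel is the set of roots of $P$.
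\end{proof}

In the proof of (i), we first replace $u_G$ by the image of a uniform measure under a quadratic map. We then shrink the support by imposing quadratic equations in $J$ stages. The equations of each stage are affine on the subspaces used at all later stages.

\begin{proof}[Proof of Theorem \ref{bounds}, (i)]
Fix $J\ge1$ and let $k\to\infty$ through multiples of $J$. Constants do not depend on $k$. Put
\[
\Omega=\{0,1\}^{J+1},\qquad V=\F_q^\Omega,\qquad L=q^{2^J}=|V|^{1/2},\qquad\Lambda=L^{1/J}.
\]
Choose $\F_2$-vector spaces $G_0,\dots,G_J$ with
\[
|G_0|\le L^{(1+\gamma)/(\theta+w)}<2|G_0|,\qquad|G_1|=\dots=|G_J|=\Lambda .
\]
Let $B_i:\F_q\times\F_q\to G_i$ be given by Lemma \ref{bil}, with $D$ independent of $k$.

For $0\le i\le J$, let $\tau_i:\Omega\to\Omega$ flip the coordinates $i+1,\dots,J+1$, and set
\[
Q_i(v)=\sum_{\omega\in\Omega,\ \omega_{J+1}=0}B_i(v_\omega,v_{\tau_i\omega})+F_i(v).
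\]
Here $F_0=0$, while $F_1,\dots,F_J$ are independent, uniformly distributed $\F_2$-affine maps $F_i:V\to G_i$. The $2^J$ pairs $\{\omega,\tau_i\omega\}$ partition $\Omega$. For $0\le j\le J$ put
\[
\rho_j=L^{-2}\Lambda^j\,\mathbf 1_{\{Q_1=\dots=Q_j=0\}},\qquad m_j=(Q_0)_*\rho_j ,
\]
so that $\rho_0=u_V$.

We have $\widehat{m_0}(0)=1$. For $z\ne0$, we have $\widehat{m_0}(z)=2^{-2^J\operatorname{rank}(z\circ B_0)}\le C/L$. Thus
\begin{equation}\label{top}
\|u_{G_0}-m_0\|\le C|G_0|^{\theta+w}L^{-1}\le CL^\gamma .
\end{equation}
Each $\rho_J(v)$ equals $1/L$ with probability $1/L$ and vanishes otherwise. Therefore
\begin{equation}\label{bottom}
\Ex\|m_J\|^r\le\Ex\sum_v\rho_J(v)^r=L^{1-r}=L^{r\theta}\le L^{r\gamma}.
\end{equation}

It remains to estimate $m_j-m_{j-1}$ for $1\le j\le J$. Put $g=L/\Lambda^{j-1}\in[1,L]$. Let $\Gamma$ and $\Gamma'$ be the subspaces of vectors supported in $\{\omega_j=0\}$ and $\{\omega_j=1\}$, respectively. Both have $L$ elements.

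Fix $v'\in\Gamma'$. If $i<j$, each pair $\{\omega,\tau_i\omega\}$ has exactly one member in $\{\omega_j=0\}$. Hence $Q_0,\dots,Q_{j-1}$ are affine on $v'+\Gamma$. Moreover,
\[
\Gamma\ni x\longmapsto\big(Q_1(v'+x),\dots,Q_{j-1}(v'+x)\big)
\]
is a uniformly distributed affine map. Let $A$ be its zero set and $A_0$ the kernel of its linear part; for $j=1$ both equal $\Gamma$. The set $A$ is either empty or a coset of $A_0$.

Expanding $\Lambda\mathbf 1_{\{Q_j=0\}}-1$ in characters gives
\[
\rho_j-\rho_{j-1}=\sum_{v'\in\Gamma'}\ \sum_{\beta\in G_j^*\setminus\{0\}}h_{v',\beta}.
\]
Here $h_{v',\beta}$ is supported in $v'+\Gamma$, and
\[
h_{v',\beta}(v'+x)=(Lg)^{-1}\mathbf 1_A(x)(-1)^{f(x)},\qquad f(x)=\beta(Q_j(v'+x)).
\]
The polar form
\[
[x,y]=f(x+y)+f(x)+f(y)+f(0)
\]
is bilinear, alternating and not random. Since $\tau_j$ preserves $\{\omega_j=0\}$, this form is a direct sum over $2^{J-1}$ pairs. By Lemma \ref{bil}, each summand has a radical of dimension at most $2D$. Consequently
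\[
\sum_{x,y\in\Gamma}(-1)^{[x,y]}\le CL .
\]
For every linear functional $z$, squaring and changing variables gives
\[
\Big|\sum_{x\in A}(-1)^{f(x)+z(x)}\Big|^2\le\sum_{y\in A_0}\Big|\sum_{x\in A_0}(-1)^{[x,y]}\Big|=\sum_{x,y\in A_0}(-1)^{[x,y]}=:Y .
\]
As $Q_0$ is affine on $v'+\Gamma$, it follows that
\[
\|(Q_0)_*h_{v',\beta}\|\le(Lg)^{-1}|A_0|^{\theta+w}Y^{1/2}.
\]

The probability that $x,y\in A_0$ is $(g/L)^{\dim\operatorname{span}\{x,y\}}$. At most $3L$ pairs span a line, and $[x,y]=0$ for dependent pairs. Hence
\[
\Ex|A_0|\le1+g\le2g,\qquad\Ex Y\le(g/L)^2\,CL+3g+1\le Cg .
\]
Since $r(\theta+w)+r/2\le1$, H\"older's inequality yields
\begin{align*}
\Ex\|m_j-m_{j-1}\|^r&\le CL\Lambda\,(Lg)^{-r}g^{r(\theta+w+1/2)}\\
&=C\Lambda\big(L^\theta g^{\theta+w-1/2}\big)^r\le C\Lambda L^{r\gamma}.
\end{align*}
Together with \eqref{top} and \eqref{bottom}, this gives $\|u_{G_0}\|\le CL^{\gamma+1/(rJ)}$. We apply Lemma \ref{alg}, (d), and let first $k\to\infty$ and then $J\to\infty$.
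\end{proof}

For (ii) we need to know that a uniformly distributed matrix may be replaced by one of half the rank. Let $H$ be the space of $2\kappa\times2\kappa$ matrices over $\F_q$, and let $\pi$ be the law of
\[
\begin{pmatrix}A^0\\A^1\end{pmatrix}\begin{pmatrix}B^0&B^1\end{pmatrix}\in H .
\]
The four $\kappa\times\kappa$ blocks are independent. The blocks $A^0,A^1$ are uniform among all matrices, and $B^0,B^1$ are uniform among invertible ones.

\begin{lem}\label{rank}
There is $C_0=C_0(\kappa)$ such that $\|u_H-\pi\|\le C_0\,q^{C_0\theta-1}$ for $\theta\le1$ and all large $q$.
\end{lem}

\begin{proof}
Constants in this proof depend only on $\kappa$. Let $\pi_j$ be the law of $\sum_{l=1}^jc_lx_ly_l^\top$, where $c_l\in\F_q$ and $x_l,y_l\in\F_q^{2\kappa}$ are independent and uniform.

For $j=\kappa$, consider the event that all $c_l$ are nonzero and that both square blocks of the matrix with rows $y_l^\top$ are invertible. It has probability at least $1-C/q$, and the conditional law is $\pi$. By Lemma \ref{alg}, (a),
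\[
\|\pi-\pi_\kappa\|\le Cq^{4\kappa^2\theta-1}.
\]
For $\zeta\ne0$ we have $\widehat{\pi_j}(\Tr\circ\,\zeta)=\mathbb P\big(\zeta(x_1y_1^\top)=0\big)^j\le(2/q)^j$. So, with $j_1=2\kappa^2+1$,
\[
\|\pi_{j_1}-u_H\|\le q^{4\kappa^2(\theta+w)}(2/q)^{j_1}\le Cq^{4\kappa^2\theta-1}.
\]

Now let $\kappa\le j<j_1$ and $i\in\{j,j+1\}$. Let $x(t),y(t)$ be polynomials of degree at most $j$ with coefficients in $\F_q^{2\kappa}$. Denote by $\pi_i^{x,y}$ the law of
\[
\sum_{l=1}^ic_l\,x(t_l)y(t_l)^\top ,
\]
where $(t_1,\dots,t_i)$ is uniform among tuples of distinct elements of $\F_q$ and is independent of the $c_l$. By Lagrange interpolation, $\pi_i$ is the average of $\pi_i^{x,y}$ over all $q^{4\kappa(j+1)}$ pairs $(x,y)$.

Both $\pi_j^{x,y}$ and $\pi_{j+1}^{x,y}$ are supported in the $\F_q$-span of the coefficients of $x(t)y(t)^\top$. This span has at most $q^{2j+1}$ elements. The Fourier transform of $\pi_i^{x,y}$ at $\Tr\circ\,\zeta$ is the probability that all $t_l$ are roots of $\zeta(x(t)y(t)^\top)$. It equals $1$ if this polynomial is zero, and lies in $[0,(2j/q)^j]$ otherwise. By Lemma \ref{alg}, (b),
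\[
\|\pi_j-\pi_{j+1}\|\le q^{4\kappa(j+1)\theta}\,q^{(2j+1)(\theta+w)}(2j/q)^j\le Cq^{C\theta-1},
\]
because $j-(2j+1)w\ge1$ for $j\ge\kappa$. Adding the $r$-th powers of these estimates proves the lemma.
\end{proof}

We now construct a measure with very small support which is almost idempotent. The usual power series for correcting an almost idempotent element of a Banach algebra will then turn it into $u_G$.

\begin{proof}[Proof of Theorem \ref{bounds}, (ii)]
Put $d=\lfloor1/(16\kappa^2\theta)\rfloor$, and choose $\theta_0$ so that $d\ge2$ and $C_0\theta\le1/4$ for $\theta\le\theta_0$. We keep $\theta$ fixed and let $q\to\infty$.

Let $G$ be the space of families of $\kappa\times\kappa$ matrices over $\F_q$ indexed by $\omega\in\{0,1\}^d$. Thus $|G|=q^{\kappa^22^d}$. Let $A_i^0,A_i^1,\widetilde A_i^0,\widetilde A_i^1$, for $1\le i\le d$, be independent uniform $\kappa\times\kappa$ matrices. Let $m$ be the law of
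\[
W=\big(A_1^{\omega_1}A_2^{\omega_2}\cdots A_d^{\omega_d}\big)_\omega\in G .
\]
By Lemma \ref{alg}, (a), we have $1\le\|m\|\le q^{2\kappa^2d\theta}\le q^{1/8}$.

The possible values of $W$ include every family supported at a single $\omega$, so they span $G$. Hence, for $\zeta\ne0$, $\zeta(W)$ is a nonzero multilinear form in the $d$ pairs $(A_i^0,A_i^1)$. Now $\widehat m(\Tr\circ\,\zeta)$ is the probability that the resulting linear form in the last pair vanishes. Substituting the other pairs one at a time gives
\begin{equation}\label{bias}
0\le\widehat m(z)\le d/q\qquad(z\ne0).
\end{equation}

For $1\le i\le d$, let $m^{(i)}$ be the law of
\[
\Big(A_1^{\omega_1}\cdots A_{i-1}^{\omega_{i-1}}\big(A_i^{\omega_i}\cdots A_d^{\omega_d}+\widetilde A_i^{\omega_i}\cdots\widetilde A_d^{\omega_d}\big)\Big)_\omega .
\]
Then $m^{(1)}=m*m$ and $m^{(d)}=m$. Fix $i<d$. The matrices with lower index different from $i$ determine a linear map $F:H\to G$, given on block matrices $Z=(Z_{ab})_{a,b\in\{0,1\}}$ by
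\[
F(Z)_\omega=A_1^{\omega_1}\cdots A_{i-1}^{\omega_{i-1}}\big(Z_{\omega_i0}A_{i+1}^{\omega_{i+1}}\cdots A_d^{\omega_d}+Z_{\omega_i1}\widetilde A_{i+1}^{\omega_{i+1}}\cdots\widetilde A_d^{\omega_d}\big).
\]
The average of $F_*u_H$ over these matrices is $m^{(i)}$. The average of $F_*\pi$ is $m^{(i+1)}$, because the invertible factors $B^0$ and $B^1$ can be absorbed into $A_{i+1}^a$ and $\widetilde A_{i+1}^a$ without changing their joint law.

The averages have at most $q^{4\kappa^2d}$ terms. Lemmas \ref{alg} and \ref{rank} therefore show that $h:=m-m*m$ satisfies
\[
\|h\|\le d^{1/r}q^{4\kappa^2d\theta}\,C_0q^{C_0\theta-1}\le C_0d^{1/r}q^{-1/2}.
\]
For large $q$ we thus have $\|h\|\le1/8$ and $d/q<1/2$.

If $x$ is real and $|x-x^2|<1/4$, then
\[
(2x-1)\sum_{j\ge0}\binom{2j}j(x-x^2)^j=\frac{2x-1}{\sqrt{1-4(x-x^2)}}=\operatorname{sign}(2x-1).
\]
Apply this with $x=\widehat m(z)$ and use \eqref{bias}. Writing $\mathbf 1_0$ for the unit mass at $0$, we obtain
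\[
2u_G-\mathbf 1_0=(2m-\mathbf 1_0)*\sum_{j\ge0}\binom{2j}jh^{*j}.
\]
By Lemma \ref{alg}, (c), the $j$-th term of the series has quasi-norm at most $2^{-j}$. Hence $\|u_G\|\le C_r\|m\|\le C_rq^{1/8}$. Letting $q\to\infty$ in Lemma \ref{alg}, (d), we get
\[
\mu-1\le\frac1{8\kappa^22^d}\le2^{-1/(16\kappa^2\theta)}.\qedhere
\]
\end{proof}

\section{Nuclearity of operators on compact manifolds}\label{S4}

We say that an operator $T$ on $L^2(M)$ has \emph{order} $-\alpha$ if both $T$ and $T^*$ are bounded from $L^2(M)$ to the Sobolev space $H^\alpha(M)$. For an invariant operator this means exactly that
\[
\|\sigma(\ell)\|_{op}\le C(1+\lambda_\ell)^{-\alpha/\nu}.
\]

\begin{thm}\label{main}
Let $1\le p_1,p_2<\infty$, $0<r\le1$ and $\alpha>0$, and let $\mu=\mu(r,p_1,p_2)$.
\begin{itemize}
\item[(i)] The operator $(I+E)^{-\alpha/\nu}$ is $r$-nuclear from $L^{p_1}(M)$ to $L^{p_2}(M)$ if and only if $\alpha>n\mu$.
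\item[(ii)] Suppose that $p_1\le2$ or $p_2\ge2$. If $\alpha>n\mu$, then every operator of order $-\alpha$, invariant or not, is $r$-nuclear from $L^{p_1}(M)$ to $L^{p_2}(M)$.
\item[(iii)] If $p_2<2<p_1$, the conclusion of {\rm(ii)} holds for
\[
\alpha>\frac nr-n\max\Big\{\frac12-\frac1{p_1},\ \frac1{p_2}-\frac12\Big\}.
\]
\end{itemize}
\end{thm}

By (i), the condition in (ii) is optimal on every manifold and for every $E$. Part (i) is K\"onig's principle \cite{Ko} with the endpoint decided.

We use two standard facts. First, $(I+E)^{\beta/\nu}$ is a pseudo-differential operator of order $\beta$ \cite{Se}. Second, such an operator maps the Besov space $B^s_{p,t}$ to $B^{s-\beta}_{p,t}$ for $s\in\mathbb R$ and $1\le p,t\le\infty$ \cite[Chapter 6]{Tr1}. Recall also that $B^0_{p,1}\subset L^p\subset B^0_{p,\infty}$.

\begin{proof}[Proof of Theorem \ref{main}]
(ii) We apply a partition of unity on both sides of $T$ and identify the charts with open subsets of $\T^n$. This reduces the assertion to $M=\T^n$.

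Let $\Pi_j$ be the orthogonal projection onto the frequencies $|\xi|_\infty\le2^j$, and let $\Pi_{-1}=0$. Then $T=\sum_{j\ge0}T_j$, where
\[
T_j=(\Pi_j-\Pi_{j-1})T\Pi_j+\Pi_{j-1}T(\Pi_j-\Pi_{j-1}),\qquad\|T_j\|_{L^2\to L^2}\le C2^{-j\alpha}.
\]
Let $\Phi_L$ be the Fej\'er kernel, with coefficients $(1-|\xi|/L)_+$, and let
\[
V_j(x)=\prod_{i=1}^n(2\Phi_{2^{j+1}}-\Phi_{2^j})(x_i).
\]
Let $X_j\subset\T^n$ be the grid of mesh $2^{-j-2}$, and define
\[
R_jc=|X_j|^{-1}\sum_{x\in X_j}c(x)V_j(\cdot-x).
\]
The averages of $|V_j|$ over $\T^n$ and over every translate of $X_j$ are at most $3^n$. Hence $R_j:L^p(X_j)\to L^p(\T^n)$ and $R_j^*:L^p(\T^n)\to L^p(X_j)$ have norm at most $3^n$ for all $p$. Testing on exponentials gives $R_jR_j^*\Pi_j=\Pi_j$. Therefore
\[
T_j=R_j(R_j^*T_jR_j)R_j^* .
\]
Lemma \ref{contr} and \eqref{fekete} give $\nr(T_j)\le C_\varepsilon2^{j(n\mu+\varepsilon-\alpha)}$. These numbers are $r$-summable for small $\varepsilon$.

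(iii) Apply (ii) and Proposition \ref{elem} to the pair $(p_1,2)$ or $(2,p_2)$, and use $L^{p_1}\subset L^2\subset L^{p_2}$.

(i) Let $T=(I+E)^{-\alpha/\nu}$, and suppose first that $\alpha>n\mu$. After localisation to $\T^n$, the operator $T$ maps $L^{p_1}$ to $B^\alpha_{p_1,\infty}$. With $V_{-1}=0$, the operators $T'_jf=(V_j-V_{j-1})*Tf$ thus have norm at most $C2^{-j\alpha}$ on $L^{p_1}$. Their sum is $T$, and $T'_j=R_{j+1}R_{j+1}^*T'_j$. So $\nr(T'_j)\le C2^{-j\alpha}a(|X_{j+1}|)$, which is $r$-summable by \eqref{fekete}.

Conversely, let $T=\sum_l\langle\cdot,h_l\rangle g_l$ be an $r$-nuclear representation. Take a closed cube $Q$ in a chart in which $dx$ is Lebesgue measure. Fix a real $\varphi\in C_c^\infty((0,1)^n)$ with $\int\varphi=0$ and $\int\varphi^2=1$. Divide $Q$ into $k^n$ equal cubes, indexed by a set $X$. Let $\varphi_x$ be $\varphi$ transported affinely to the cube with index $x$, and put $J_kc=\sum_xc(x)\varphi_x$.

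The maps $J_k:L^p(X)\to L^p(M)$ and $J_k^*:L^p(M)\to L^p(X)$ are bounded uniformly in $k$, and $J_k^*J_k=|Q|I$. Since $\int\varphi=0$, we have $\|J_k^*g\|_{p_2}\to0$ for continuous $g$. By density the same holds for all $g\in L^{p_2}(M)$.

For an integer $m>\alpha$, the interpolation inequality
\[
\|f\|_{B^\alpha_{p,1}}\le C\|f\|_{L^p}^{1-\alpha/m}\|f\|_{W^{m,p}}^{\alpha/m}
\]
shows that the maps $K_k=k^{-\alpha}(I+E)^{\alpha/\nu}J_k:L^{p_1}(X)\to L^{p_1}(M)$ are uniformly bounded. Now $J_k^*TK_k=|Q|k^{-\alpha}I$. By \eqref{fekete} and dominated convergence,
\[
k^{r(n\mu-\alpha)}\le\big(k^{-\alpha}a(k^n)\big)^r\le C\sum_l\|h_l\|_{p_1'}^r\|J_k^*g_l\|_{p_2}^r\longrightarrow0 .
\]
Hence $\alpha>n\mu$.
\end{proof}

\section{Criteria in terms of Schatten norms of symbols}\label{S5}

Theorem \ref{main} measures the symbol in the operator norm $S_\infty$, whereas \cite[Corollary 8.6]{DR} measures it in $S_r$ and assumes self-adjointness. We now treat the whole scale between these two norms.

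\begin{thm}\label{schatten}
Let $1\le p_1,p_2<\infty$, $0<r\le1$ and $r\le t\le\infty$. Put
\[
\eta=\frac1r-\frac1t,\qquad\alpha_0=\max\{n\eta,\ \eta+(n-1)\delta\}.
\]
If $\alpha>\alpha_0$, then every invariant operator $T$ with
\begin{equation}\label{hyp}
\big((1+\lambda_\ell)^{\alpha/\nu}\|\sigma(\ell)\|_{S_t}\big)_\ell\in\ell^t
\end{equation}
is $r$-nuclear from $L^{p_1}(M)$ to $L^{p_2}(M)$. If $p_1\le2\le p_2$, there is an operator $E$ on $\T^n$ for which this implication fails for every $\alpha<\alpha_0$.
\end{thm}

For $t=r$ one has $\alpha_0=(n-1)\delta$, which is the exponent of \cite{DR}. In that case $\alpha=\alpha_0$ is also allowed, by applying the argument of \cite{DR} to the singular value decomposition of $\sigma(\ell)$.

The proof replaces individual eigenfunctions by random combinations; compare Burq and Lebeau \cite{BL}. We use two consequences of H\"ormander's local Weyl law \cite{Ho}. If $u_i$ are orthonormal eigenfunctions whose eigenvalues satisfy $(1+\lambda)^{1/\nu}\le R$, then
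\begin{equation}\label{weyl}
|u_i(x)|^2\le CR^{n-1},\qquad\sum_i|u_i(x)|^2\le CR^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{schatten}]
Let $T_j$ be the part of $T$ acting on the $H_\ell$ with $2^j\le(1+\lambda_\ell)^{1/\nu}<2^{j+1}$. Then $\|T_j\|_{S_t}\le C2^{-j\alpha}$. Take the singular value decomposition of each $\sigma(\ell)$, arrange all singular values of $T_j$ in decreasing order, and group their indices dyadically. This writes $T_j$ as a sum of $O(j+1)$ operators
\[
B=\sum_{l=1}^ks_l(\cdot,v_l)u_l,\qquad0\le s_l\le C2^{-j\alpha}k^{-1/t},\qquad k\le C2^{jn},
\]
where $(u_l)$ and $(v_l)$ are orthonormal systems of eigenfunctions.

With independent random signs $\epsilon_l$, put
\[
g_m=k^{-1/2}\sum_l\epsilon_le^{2\pi ilm/k}u_l,\qquad h_m=k^{-1/2}\sum_l\epsilon_le^{2\pi ilm/k}s_lv_l .
\]
Then $B=\sum_{m=1}^k(\cdot,h_m)g_m$. The function $k^{-1}\sum_l|u_l|^2$ has integral $1$. By \eqref{weyl} it is at most $CK$, where $K=\min\{2^{j(n-1)},2^{jn}/k\}$. Khintchine's inequality, or H\"older's when $p\le2$, therefore gives
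\[
\big(\Ex\|g_m\|_p^2\big)^{1/2}\le C_pK^{(1/2-1/p)_+}\qquad(p<\infty).
\]
The same estimate holds for $h_m$, with the additional factor $\max_ls_l$.

For $p=\infty$ these estimates hold with a further factor $2^{j\varepsilon}$. Indeed, Sobolev embedding gives $\|h_m\|_{C^1}\le C2^{j(n+2)}\|h_m\|_\infty$. Hence $\|h_m\|_\infty\le C2^{jn(n+2)/p}\|h_m\|_p$, and we take $p$ large. By the Cauchy--Schwarz inequality,
\[
\nr(B)\le C_\varepsilon2^{j(\varepsilon-\alpha)}k^\eta K^\delta .
\]
Up to a constant, $k^\eta K^\delta$ is largest at $k=2^j$ or at $k=2^{jn}$. So it is at most $C2^{j\alpha_0}$, and summing $r$-th powers proves the first assertion.

Now let $p_1\le2\le p_2$. On $\T^n$ take $E=e(D)$, where $e$ is a positive classical elliptic symbol of order one with $e(\xi)=\xi_1$ whenever $\xi_1=|\xi|_\infty\ge1$. If $\alpha<n\eta$, then $(I+E)^{-n/r}$ satisfies \eqref{hyp}. It is not $r$-nuclear, by Theorem \ref{main} and Proposition \ref{elem}. This completes the proof for $n=1$.

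It remains to consider $n\ge2$ and $\alpha<\eta+(n-1)\delta$. Let $P_j$ be the projection of $L^2(\T)$ onto the frequencies in $[2^j,2^{j+1})$. Let $D_j$ be the $L^2$-normalised Dirichlet kernel on $\T^{n-1}$ with spectrum $|\xi'|_\infty\le2^j$. The operator
\[
T=\sum_{j\ge1}j^{-2/r}2^{-j(\alpha+1/t)}\,P_j\otimes(\cdot,D_j)D_j
\]
is invariant and satisfies \eqref{hyp}.

Take unit vectors $g\in L^{p_1}(\T^{n-1})$ and $h\in L^{p_2'}(\T^{n-1})$. Compose $T$ with the contractions
\[
L^2(\T)\ni f\mapsto P_jf\otimes g\in L^{p_1}(\T^n),\qquad
L^{p_2}(\T^n)\ni F\mapsto\int F\,\overline h\,dx'\in L^2(\T).
\]
The result is a multiple of $P_j$, and $\|P_j\|_{S_r}=2^{j/r}$. Optimising over $g$ and $h$ gives
\[
\nr(T)\ge j^{-2/r}2^{j(\eta-\alpha)}\|D_j\|_{p_1'}\|D_j\|_{p_2}\ge cj^{-2/r}2^{j(\eta+(n-1)\delta-\alpha)} .
\]
The right-hand side is unbounded, so $T$ is not $r$-nuclear.
\end{proof}

As an example, consider the $2/3$-nuclearity of $(I-\Delta)^{-\alpha/2}$ on the sphere $\mathbb S^3$. On $L^1(\mathbb S^3)$, \cite[Corollary 8.10]{DR} requires $\alpha>5$. Theorems \ref{bounds} and \ref{main} show that $\alpha>7/2$ suffices, and Proposition \ref{elem} shows that $\alpha>3$ is necessary. On $L^4(\mathbb S^3)$ the corresponding three numbers are $19/4$, $111/28$ and $15/4$. On $L^2(\mathbb S^3)$ the critical order is $9/2$.

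\begin{rem}\label{gap}
The value of $\mu$ is left open exactly when $p_1$ and $p_2$ lie strictly on the same side of $2$ and $\theta>(1/p_2-1/p_1)_+$. There Proposition \ref{elem} gives $\mu\ge1+(\theta+w-\frac12)_+$. The upper bounds of Theorem \ref{bounds} exceed this by at most $1/6$. The difference is $O(r)$ as $r\to0$, and $O(e^{-c/(1-r)})$ as $r\to1$ for fixed $p_1,p_2$. We do not know whether $\mu(r,p,p)=1$ for some $r<1$.
\end{rem}

\end{document}
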